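# A short proof of the classification of closed points of the stack of $A_r$-stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gori, Modin and Pernice classified the closed points of the stack $\mathcal M^r_{g,n}$ of $A_r$-stable curves by analysing families over $[\mathbb A^1/\mathbb G_m]$. We give a direct proof from two elementary lemmas: a count of zeros of vector fields, and one weighted blow-up. The proof is uniform in $(g,n,r)$. It also settles the case $n=0$, $r\ge 2g+1$, which was left open, and finds one closed point missing from their list when $n=0$, $r=2g$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $0$. A *curve* is a connected reduced projective curve $C$ with a set $P$ of $n$ distinct labelled smooth points. Isomorphisms respect the marked points.

A curve is *$A_r$-stable* if $\omega_C(P)$ is ample and every singularity is formally $y^2=x^d$ with $2\le d\le r+1$. We call $d$ the *order* of the singularity, so its type is $A_{d-1}$. A singularity is *higher* if $d\ge3$. The stack of $A_r$-stable curves of arithmetic genus $g$ is $\mathcal M^r_{g,n}$.

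For a monic $f\in k[x]$ of degree $d\ge 3$, let $H_f$ be the double cover of $\mathbb P^1$ obtained by adding smooth points at infinity to the affine curve $y^2=f(x)$. These points are the *ends* of $H_f$. There is one end if $d$ is odd, and there are two if $d$ is even.

**Definition.** A *piece of order $d$* of $C$ is an open subset $U\subset C\setminus P$ isomorphic to $y^2=f(x)$, with $\deg f=d\ge3$, such that each end of $H_f$ maps to a node or a smooth point of $C$. An end that maps to an unmarked smooth point is *free*, and we allow free ends only when $d\ge5$. The piece is an *atom* if $f$ has only one distinct root, that is, if $U$ is the curve $y^2=x^d$.

**Theorem 1.** *For all $g,n,r$, an $A_r$-stable curve $C$ is a closed point of $\mathcal M^r_{g,n}$ if and only if*

* **(A)** *every higher singularity of $C$ lies in an atom, and*
* **(B)** *every piece of $C$ of order at most $r+1$ is an atom.*

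**Corollary 2** ([GMP, Theorem A]). *Work over any field of characteristic $0$, and assume $r<2g$ or $n>2$. Let $\mathcal M_{g,n}\subset\mathcal U\subset\mathcal M^r_{g,n}$ be open substacks, and let $\pi:\mathcal U\to \mathrm U$ be a good moduli space. Then $\mathcal M_{g,n}$ is saturated for $\pi$, and its coarse space $\mathrm M_{g,n}$ is an open subspace of $\mathrm U$.*

### Previous work

Closed points of the Hassett–Keel stacks, which are open in $\mathcal M^r_{g,n}$ with $r\le4$, were described in [ASW, AFSW]. The word "atom" comes from [AFSW].

The classification for $\mathcal M^r_{g,n}$ is due to Gori, Modin and Pernice [GMP, §4.4]. Their theorem states that closed points are "special", and that the converse holds if $n\ge1$ or $r\le 2g$. Their proof has four stages:

1. Classify the curves with infinite automorphism group, using crimping spaces and rosaries.
2. Compute the weights on their deformation spaces.
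3. Determine the basins of attraction.
4. Reduce arbitrary specializations to families over $[\mathbb A^1/\mathbb G_m]$ by the local structure theory of stacks [AHH, Lemma 3.24].

The last stage needs reductive stabilizers, which is why one case remained open. I know of no other proof of the converse.

### What is new

The proof below uses none of these four stages and no result of [GMP]. The new point is the argument for sufficiency. A proper specialization of $C$ has a larger automorphism group. Under (A), this forces it to have a higher singularity that $C$ does not account for. Blowing up gives a less singular specialization that contains a non-atomic piece. If we start from the least singular proper specialization, the result must be $C$ itself, contradicting (B).

Section 6 checks that (A) and (B) are the conditions of [GMP], apart from one curve for which their statement needs correcting. The appendix gives a short proof of the independent Theorem B of [GMP].

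The ingredients have precedents. The blow-up is the classical first step of local stable reduction [Has, CL, Fed], and the contraction that follows it is Knudsen's [Knu]. The degenerations used for necessity appear in [ASW, GMP] and, for general Gorenstein singularities, in [TV].

## 2. Standard facts

**Specialization.** By the usual pluricanonical Hilbert scheme construction, $\mathcal M^r_{g,n}$ is the quotient stack of a quasi-projective scheme by some $\mathrm{GL}_N$ [Per, Theorem 2.2].

Put $R=k[[t]]$. Call $C'$ a *specialization* of $C$ if there is a family $X$ of $A_r$-stable curves over $R$ whose special fibre $X_0$ is $C'$ and whose geometric generic fibre is a base change of $C$. Equivalently, the orbit of $C'$ lies in the closure of the orbit of $C$. So $C$ is closed if and only if all its specializations are isomorphic to $C$. Orbits in the boundary of an orbit have smaller dimension, so

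$$\dim\operatorname{Aut}C'>\dim\operatorname{Aut}C\quad\text{for every specialization } C'\not\cong C. \tag{1}$$

**Stability.** A point of the normalization of $C$ is *special* if it lies over a marked or singular point. By the conductor formula, the degree of $\omega_C(P)$ on a component $\Gamma$ of the normalization is

$$2g(\Gamma)-2+\sum_{p\in\Gamma\text{ special}}w(p). \tag{2}$$

Here $w(p)=1$ over a marked point. Over a singularity of order $d$, the weight is $w(p)=d-1$ for odd $d$ and $w(p)=d/2$ for even $d$. In particular:

**(S)** If $C$ is $A_r$-stable and $\Gamma\cong\mathbb P^1$ has exactly one special point, then this point lies over a singularity of order at least $5$.

**Pieces.** The curve $H_f$ has genus $h=\lfloor (d-1)/2\rfloor$, and $\omega_{H_f}$ is the pullback of $\mathcal O_{\mathbb P^1}(h-1)$. It is trivial for $d\le4$ and ample for $d\ge5$. For a piece of $C$, the pullback of $\omega_C(P)$ to $H_f$ is $\omega_{H_f}$ twisted by the ends that are not free. Every component of $H_f$ contains an end. So, without assuming that $C$ is stable:

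**(P)** The bundle $\omega_C(P)$ has positive degree on every component that meets a piece.

Finally, let $\mu(C)$ be the sum of $d-1$ over the higher singularities of $C$, where $d$ is the order. The singularities of $y^2=f(x)$ correspond to the multiple roots of $f$, and their orders are the multiplicities. Hence:

**(M)** A piece of order $d$ contributes at most $d-1$ to $\mu(C)$, with equality exactly when it is an atom.

## 3. Automorphisms

Let $s(C)$ be the number of higher singularities of $C$, where a singularity of order $2g+2$ is counted twice if $n=0$.

**Lemma 3.** *If $C$ is $A_r$-stable, then $\dim\operatorname{Aut}C\le s(C)$. Equality holds if $C$ satisfies (A).*

*Proof.* An element $\xi$ of the Lie algebra of $\operatorname{Aut}C$ is a vector field on the normalization that vanishes at the special points and preserves the local rings of $C$. On each branch of a higher singularity $q$ of order $d$, write
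$$\xi=(\alpha z+\beta z^2+\cdots)\,\partial_z,$$
with the coordinate $z$ chosen as follows.

* If $d$ is odd, then $\widehat{\mathcal O}_{C,q}=k[[z^2,z^d]]$. This ring contains $\xi(z^2)=2\alpha z^2+2\beta z^3+\cdots$. So $\beta=0$ if $d\ge5$.
* If $d$ is even, take $z=x$ on both branches. Then $\widehat{\mathcal O}_{C,q}$ consists of the pairs of power series that agree modulo $x^{d/2}$, and it contains $\xi(x)$. So the two branches have the same $\alpha$, and they have the same $\beta$ if $d\ge6$.

Thus each higher singularity $q$ defines one linear form $\alpha_q$ on the Lie algebra. Suppose that $\xi\neq0$ is killed by all these forms. Let $\Gamma$ be a component of the normalization on which $\xi\ne0$, so that $\xi$ has exactly $2-2g(\Gamma)$ zeros on $\Gamma$.

If all special points of $\Gamma$ had weight $1$, positivity of (2) would give more zeros than that. So $\Gamma$ contains a point over a higher singularity $q$, and $\xi$ has at least a double zero there. It follows that $\Gamma\cong\mathbb P^1$, that $\Gamma$ has no other special point, and that $\beta\ne0$.

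By (S), the order $d$ of $q$ is at least $5$. Hence $d$ is even and $\beta\neq0$ on the other branch too. The component of that branch is therefore also a $\mathbb P^1$ with no other special point. So $C$ consists of two unmarked lines meeting only at $q$, which gives $n=0$ and $d=2g+2$.

We have shown that the common kernel of the $\alpha_q$ is zero except in this case, and that in this case the linear form $\beta$ is injective on it. This proves the inequality.

Now assume (A). On an atom, $\mathbb G_m$ acts by $(x,y)\mapsto(\lambda^2x,\lambda^dy)$. This action fixes the ends, so it extends to $C$ by the identity on the other components. The atoms of distinct higher singularities have no common component. So each higher singularity contributes an independent $\mathbb G_m$.

If $n=0$ and some atom has order $2g+2$, then $\deg\omega_{H_f}=2g-2=\deg\omega_C$, and ampleness forces $C=H_f$. This double cover is branched over a single point. Every automorphism of $\mathbb P^1$ fixing that point lifts to $C$, so $\dim\operatorname{Aut}C\ge2=s(C)$. ∎

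## 4. Replacing singularities by pieces

Let $X$ be a family of $A_r$-stable curves over $R$. A higher singularity of $X_0$ is *persistent* if it is the limit of a singularity of the same order on the geometric generic fibre.

**Lemma 4.** *After a base change $t\mapsto t^N$, there is a family $X'$ of $A_r$-stable curves with the same generic fibre as $X$ and with the following properties.*

1. *For each higher singularity $q$ of $X_0$, the curve $X'_0$ has a piece $U_q$ of the same order as $q$.*
2. *The $U_q$ are disjoint and contain all higher singularities of $X'_0$.*
3. *$U_q$ is an atom if and only if $q$ is persistent.*

*Proof.* **Step 1: the local equation.** Let $q$ have order $d$. The versal deformation of $y^2=x^d$ is obtained by adding terms of lower degree in $x$. Hence
$$\widehat{\mathcal O}_{X,q}=R[[x,y]]/(y^2-F(x)),$$
where $F$ is monic of degree $d$ and $F\equiv x^d \pmod t$.

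After a base change $F$ splits, and after translating $x$ one of its roots is $0$. After a further quadratic base change we can write
$$F(x)=\prod_{i=1}^d(x-t^{2e}b_i),\qquad e\ge1,\quad b_i\in R,\quad b_1=0,$$
where either all $b_i$ vanish or some $b_i$ is a unit.

The singularities of the generic fibre that tend to $q$ correspond to the multiple roots of $F$, and their orders are the multiplicities. So all $b_i$ vanish exactly when $q$ is persistent. Therefore
$$f(u)=\prod_i\bigl(u-b_i(0)\bigr)$$
has only one distinct root if and only if $q$ is persistent.

**Step 2: the blow-up.** Give $(t,x,y)$ the weights $(1,2e,de)$, and let $I_j$ be the ideal generated by the monomials of weight at least $j$. These ideals have finite colength, so they define ideal sheaves on $X$. The weighted blow-up $Y=\operatorname{Proj}\bigoplus_j I_j$ is flat and projective over $R$, and $Y\to X$ is an isomorphism away from $q$. The equation is monic in $y$, so the exceptional curve is covered by the $t$-chart and the $x$-chart.

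In the $t$-chart we have $x=t^{2e}u$ and $y=t^{de}v$, and the equation becomes $v^2=\prod(u-b_i)$. The special fibre of this chart is
$$U_q:\quad v^2=f(u).$$

In the $x$-chart we have $x=a^{2e}$, $t=ac$ and $y=a^{de}w$. The chart is the quotient of
$$w^2=\prod_i(1-c^{2e}b_i)$$
by the $2e$-th roots of unity, acting by $(a,c,w)\mapsto(\zeta a,\zeta^{-1}c,\zeta^{-de}w)$.

The exceptional points outside $U_q$ come from the two points $a=c=0$, $w=\pm1$. At each of them, $a$ and $c$ are local coordinates. If $d$ is even, both points are fixed, so their stabilizer has $l=2e$ elements. If $d$ is odd, they are exchanged, and their stabilizer has $l=e$ elements. In both cases the completed local ring of $Y$ is
$$k[[a^l,c^l,ac]]\cong R[[A,B]]/(AB-t^l).$$
So $Y_0$ has a node there, joining the exceptional curve to a branch of $X_0$.

Thus $Y_0$ is obtained by normalizing $X_0$ at $q$ and gluing the ends of $H_f$ nodally to the points over $q$. Do this at every higher singularity of $X_0$, using one common base change, and call the result $Y$ again. It has properties 1–3, but $Y_0$ may be unstable.

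**Step 3: the contraction.** By (P), $\omega_{Y_0}(P)$ has positive degree on the new components. On the old components, the only change in (2) is that the points over higher singularities now have weight $1$. So a component of nonpositive degree is a smooth rational curve that meets some $H_f$ and has one or two special points.

If such a component has only one special point, then (S), applied to $X_0$, shows that it is attached to a piece of order at least $5$. By Hensel's lemma, choose an auxiliary section through a smooth point of each component of this kind. Let $D$ be the sum of these sections, and treat them as marked.

The line bundle $L=\omega_{Y/R}(P+D)$ is ample on the generic fibre and has nonnegative degree on every component of $Y_0$. The components of degree zero form chains of smooth rational curves, each curve having two special points, and these chains are disjoint from the $U_q$. Let $\rho:Y_0\to Z$ contract each chain to a node or to a smooth marked point. As for nodal curves, $\rho_*\mathcal O_{Y_0}=\mathcal O_Z$ and $R^1\rho_*\mathcal O_{Y_0}=0$, and $L|_{Y_0}$ is the pullback of the ample bundle $L_Z=\omega_Z(P+D)$.

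Take $m\gg0$. Then $H^1(Y_0,L^{mj})=0$ for all $j\geq1$. By cohomology and base change, the ring $\bigoplus_jH^0(Y,L^{mj})$ is flat over $R$ and reduces modulo $t$ to $\bigoplus_jH^0(Z,L_Z^{mj})$. By Nakayama's lemma, this ring is generated in degree one and $L^m$ is globally generated. Its Proj is therefore a flat projective family $X'$ with special fibre $Z$ and the same generic fibre as $X$. The morphism $Y\to X'$ provides the marked sections.

Finally, forget $D$. Its points become free ends of pieces of order at least $5$, so $Z$ remains stable by (P). The $U_q$ are unchanged, and properties 1–3 still hold. ∎

## 5. Proofs of the main results

*Proof of Theorem 1.* **Sufficiency.** Assume (A) and (B), and suppose that $C$ is not closed. Among the specializations of $C$ not isomorphic to $C$, choose one with $\mu$ minimal. Write it as the special fibre $X_0$ of a family $X$ as in §2. By (1) and Lemma 3,
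$$s(X_0)\ \ge\ \dim\operatorname{Aut}X_0\ >\ \dim\operatorname{Aut}C\ =\ s(C).$$
Distinct persistent singularities come from distinct singularities of $C$ of the same orders. So some higher singularity $q$ of $X_0$ is not persistent.

Lemma 4 gives a specialization $X'_0$ of $C$ containing a piece $U_q$ of order at most $r+1$ that is not an atom. By (M), $\mu(X'_0)<\mu(X_0)$. Minimality forces $X'_0\cong C$, which contradicts (B).

**Necessity.** Let $C$ be closed. Apply Lemma 4 to the constant family, in which every higher singularity is persistent. This gives a specialization of $C$ that satisfies (A). It is isomorphic to $C$, so $C$ satisfies (A).

For (B), consider a piece $y^2=\prod(x-a_i)$ of order $d\le r+1$, and put $f_t=\prod(x-t^2a_i)$. The curves $H_{f_t}$ form a flat family over $\mathbb A^1$ in which the ends are sections. Glue or mark these sections exactly as in $C$, keeping the rest of $C$ constant. By (P), we obtain a family of $A_r$-stable curves $C_t$.

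For $t\neq0$, the map $(x,y)\mapsto(t^2x,t^dy)$ respects each end and gives $C\cong C_t$. Since $C$ is closed, $C_0\cong C$, and so $\mu(C_0)=\mu(C)$. In $C_0$ the piece has been replaced by an atom of the same order. By (M), the piece was already an atom. ∎

For the corollary we use the basic properties of good moduli spaces [Alp, Proposition 4.7, Theorems 4.16 and 6.6]. A good moduli space morphism is surjective, closed, stable under base change, and universal for maps to algebraic spaces. Two points over an algebraically closed field have the same image if and only if their closures over that field meet.

*Proof of Corollary 2.* Suppose that a smooth curve $C$ has a piece of order $d\le r+1$. Then $C=H_f$ and all marked points are ends. So $n\le2$ and $r\ge d-1\geq 2g$, contrary to the hypothesis. By Theorem 1, every smooth curve is therefore a closed point, over every algebraically closed extension of the base field.

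Let $x$ be a geometric point of $\mathcal U$ with the same image as a smooth curve $C$. The closures of $x$ and $C$ meet, so $C$ lies in the closure of $x$. Since $\mathcal M_{g,n}$ is open, it contains $x$. Thus $\mathcal M_{g,n}$ is saturated.

As $\pi$ is closed and surjective, $\pi(\mathcal M_{g,n})$ is open. It is a good moduli space for $\mathcal M_{g,n}$, so it equals $\mathrm M_{g,n}$ by universality. ∎

## 6. Comparison with the statement in [GMP]

This section only translates between the two statements. A curve is *honestly hyperelliptic* if it is a double cover of $\mathbb P^1$. In [GMP], a curve $C$ is *special* if the following hold.

* **(i)** Every higher singularity lies on an atom attached at nodes or marked points.
* **(ii)** Every honestly hyperelliptic tail of genus $\le r/2$ is an atom. So is every honestly hyperelliptic bridge, possibly dangling, of genus $\le (r-1)/2$.
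* **(iii)** If $n=0$, $r\ge2g$ and $C$ is honestly hyperelliptic, then $C=H_{x^{2g+1}}$ if $r=2g$, and $C=H_{x^{2g+2}}$ otherwise.

As in their proof, an unmarked atom is understood to satisfy (i), and dangling bridges have genus at least $2$. Condition (i) is then (A). Assume it from now on.

**Tails and bridges.** A tail or bridge as in (ii) cannot be attached at a higher singularity. If it were, its component through that point would be one of the two lines of an atom. That line would meet the rest of the tail or bridge in at most one node. But the two components of a reducible $H_f$ have intersection number $d/2\ge2$.

So the tails, bridges and dangling bridges of (ii) correspond exactly to the pieces having an end that is marked or is glued to the rest of the curve. The genus bounds say that $d\le r+1$. Hence (ii) is (B) for these pieces.

**The remaining pieces.** In any other piece, either all ends are free or the two ends are glued to each other. Then $n=0$ and $C$ is honestly hyperelliptic. These pieces are the complements of the fibres over points of multiplicity $m\in\{0,1,2\}$ in the branch divisor, and they have order $2g+2-m$.

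Let $N_g$ be the double cover $y^2=x^{2g}z^2$. It is $H_{x^{2g}}$ with its two ends glued together. For the remaining pieces, (B) says the following.

* **$r\le2g-2$.** There is no condition.
* **$r=2g-1$.** An honestly hyperelliptic curve with a node must be $N_g$. This is (ii) for a bridge whose ends are glued to each other, so (ii) must be read as including such bridges.
* **$r=2g$.** A simple branch point forces $C=H_{x^{2g+1}}$, and a double branch point forces $C=N_g$. If there is neither, then one component contains two higher singularities, contrary to (A).
* **$r\ge2g+1$.** Taking $m=0$ gives $C=H_{x^{2g+2}}$, which is (iii).

Thus "(A) and (B)" is equivalent to "special", with the single exception of $N_g$ when $n=0$ and $r=2g$.

This curve violates (iii), but it is closed in $\mathcal M_{g,0}^{2g}$. It satisfies (A). Any piece of it meets both lines, so the piece has even order and contains the singularity of order $2g$. A piece of order at most $2g+1$ is therefore an atom, and (B) holds. The degeneration to $H_{x^{2g+1}}$ used in [GMP] to derive (iii) requires a simple branch point, which $N_g$ does not have.

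## Appendix. Theorem B of [GMP]

Let $g\ge2$, $d=2g+2$ and $G=\mathrm{PGL}_2$, and let $\mathbb P^d$ be the space of binary forms of degree $d$. The stack of honestly hyperelliptic curves is a $\boldsymbol\mu_2$-gerbe over $[\mathbb P^d/G]$. So the two stacks have corresponding open substacks, with the same good moduli spaces.

Recall that a form is stable if all its roots have multiplicity $<d/2$, and semistable if all have multiplicity $\le d/2$.

**Theorem** ([GMP, Theorem B]). *Let $V\subset\mathbb P^d$ be open and $G$-invariant. Then $[V/G]$ has a separated good moduli space if and only if either $V$ consists of stable forms, or $V$ consists of semistable forms and contains all strictly semistable ones.*

The complete curve used below is taken from [GMP]. One explicit family replaces their use of $\Theta$- and $\mathsf S$-completeness.

*Proof.* In either of the two cases, $V$ is saturated for the GIT quotient of the semistable locus. Its image is then a separated good moduli space.

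Conversely, let $\pi:V\to Q$ be the map to a separated good moduli space. Its fibres are cohomologically affine schemes, so they are affine by Serre's criterion.

Put $f_a=x^az^{d-a}$. A form with a root of multiplicity $a$ has $f_a$ in its orbit closure. The boundary of any orbit is a union of orbits of forms $f_a$, since all other forms have finite stabilizer.

Suppose that $f_a\in V$ with $0\le a<d/2$. The forms $x^az^a\ell^{\,d-2a}$, with $\ell$ linear, all have $f_a$ in their orbit closure. They form a complete curve in a fibre of $\pi$, which is impossible. So the only $f_a$ that $V$ can contain is $f_{d/2}$. Consequently every fibre of $\pi$ is a single orbit, with one possible exception. If $f_{d/2}\in V$, then its fibre is the whole strictly semistable locus.

Now suppose that $V$ contains a form that is not stable, say $F=x^mB(x,z)$ with $m\ge d/2$ and $B(0,1)\ne0$. The linear space of forms $A\,z^{d-m}$, with $\deg A=m$, contains $F(z,x)$. So its general member lies in $V$.

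Fix a general $A$. For $t\ne0$, the substitution $x\mapsto tx$ shows that
$$A(x,tz)\,B(x,z)\qquad\text{and}\qquad A(x,z)\,B(tx,z)$$
lie in the same orbit. Their limits in $\mathbb P^d$ at $t=0$ are $F$ and $A\,z^{d-m}$. Since $Q$ is separated, $\pi(F)=\pi(A\,z^{d-m})$.

As $A$ varies, these forms do not lie in a single orbit, because they have at least four distinct roots in general position. So the fibre through $F$ is the exceptional one. Hence $F$ is semistable, and $V$ contains every strictly semistable form. ∎
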